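\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Real common secant planes]{Real Common Secant Planes of Two
Rational Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two general rational normal curves in $\PP^n$ have $\binom{n+2}{3}$ common
$(n-1)$-secant $(n-2)$-planes. Aslam et al.\ studied the reality of these
planes by computer for $n=3$ and posed the problem for larger $n$. We show that
all the planes, together with all the points where they meet the curves, may be
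real. We also determine every possible number of real planes and, for $n\geq4$,
every possible number of planes that meet both curves only in real points.
\end{abstract}

\maketitle

\section*{Introduction}
An enumerative problem with general real data has a fixed number of complex
solutions, while the number of real solutions depends on the data.
Fulton~\cite{Fu} raised the question of how large the latter can be. The complex
count is attained for conics tangent to five conics~\cite{RTV}, for Schubert
problems on Grassmannians~\cite{Va}, and for $(n-2)$-planes meeting $2n-2$
rational normal curves in $\PP^n$ once each~\cite{So}. We treat the problem in
which there are only two curves and each is met $n-1$ times.

For $n=3$ this is the classical problem of the ten common chords of two twisted
cubics. A real chord may join two real points or two conjugate points, so real
solutions come in several types. Aslam, Faust, Hauenstein, Lopez Garcia, Kagy,
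Regan, Wampler, and Zhang~\cite{A+} listed 161 admissible distributions of types
and realized all but 33 by certified numerical computation. They proposed the
corresponding problem in $\PP^n$, beginning with planes trisecant to two
quartics in $\PP^4$~\cite[Problem 5.2]{A+}. We answer Fulton's question for this
problem in every dimension, and we find all possible numbers of real and of
totally real solutions for every $n\geq 4$. We do not classify the joint
distributions of all types.

\section{Statement of results}
Fix $n\geq2$. A \emph{secant plane} of a rational normal curve in $\PP^n$ is an
$(n-2)$-plane that meets it in a scheme of length $n-1$. Two general curves have
\begin{equation}\label{eq:delta}
 \delta\ :=\ \binom{n+2}{3}\ =\ n^2+(n-2)^2+(n-4)^2+\cdots
\end{equation}
common secant planes, the sum being over positive terms $n-2i$. A \emph{real}
rational normal curve is one with a real parameterization. A common secant plane
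of two real curves is \emph{totally real} if it meets each in $n-1$ distinct
real points.

\begin{thm}\label{thm:main}
Consider pairs of real rational normal curves in $\PP^n$ that have exactly
$\delta$ complex common secant planes.
\begin{enumerate}
\item[(i)] For some pair, all $\delta$ planes are totally real.
\item[(ii)] The possible numbers of real planes are the integers $r$ with
 $0\leq r\leq\delta$ and $r\equiv\delta \pmod 2$.
\item[(iii)] If $n\geq4$, the possible numbers of totally real planes are
 $0,1,2,\dots,\delta$.
\end{enumerate}
\end{thm}

For example, any number from 0 to 20 of the 20 common trisecant planes of two
rational normal quartics may be totally real.

For (i) we break the curves into chains of lines, a degeneration used for
questions of reality in~\cite{So}. When the chains are built on orthonormal
bases, the limit problems are solved by Jordan's principal angles~\cite{Jo}. For
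(ii) and (iii) we join extreme configurations by a path and bound the jumps in
the counts. Since a count can jump by two, for (iii) we take a path along which
one solution stays tangent to a curve. That solution can then be made totally
real or not, as we please.

\section{The variety of secant planes}
Let $E_d$ be the space of binary forms of degree $d$, often written as
polynomials in $t$, and put $E:=E_n$. For $z\in\PP^1$, let $\ell_z$ be a linear
form vanishing at $z$ and let $\ev_z\in E^*$ be evaluation at $z$. These
functionals form a rational normal curve $C\subset\PP(E^*)$. An $(n-2)$-plane is
the base locus of a \emph{pencil}, a two-dimensional subspace of $E$. The secant
planes of $C$ are given by the pencils $P_h:=hE_1$ for $h\in\PP(E_{n-1})$. They
form a subvariety $X\simeq\PP^{n-1}$ of the Grassmannian $\mathrm{Gr}(2,E)$.

Any pair of curves is projectively equivalent to $C$ and $\{\ev_z\circ g\}$ for
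some $g\in G:=GL(E)$, and this also holds over $\RR$. The common secant planes
correspond to the pairs $(h,k)$ with $gP_h=P_k$, which we call the
\emph{solutions} for $g$. Let
$$
 I\ :=\ \{(h,k,g)\in \PP(E_{n-1})^2\times G\mid gP_h=P_k\}.
$$
The fibre $G_{h,k}$ of $I$ over $(h,k)$ is a coset of a parabolic subgroup. Thus
$I$ is smooth and irreducible of the same dimension as $G$. The projection
$\pi\colon I\to G$ is proper, and its degree is $X\cdot X$ by Kleiman's
theorem~\cite{Kl}. The tautological subbundle restricts to
$\mathcal O(-1)^{2}$ on $X$, so the self-dual Schubert class
$\sigma_{n-1-i,i}$ has degree $n-2i$ on $X$. This gives~\eqref{eq:delta}.

Let $(h,k)$ be a solution and set $P:=P_h$. The tangent space
$T\subset\Hom(P,E/P)$ to $X$ consists of the maps $h\ell\mapsto q\ell$ with
$q\in E_{n-1}$. Let $T'$ be the tangent space to $g^{-1}X$. The solution is
\emph{transverse} if $T+T'=\Hom(P,E/P)$, that is, if $\pi$ is \'etale there. If
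$g$ has $\delta$ transverse solutions then it has no others, because every point
of $I$ is a limit of points in general fibres.

We identify $T_gG$ with $\End(E)$ by left translation. Under the trace pairing,
the dual of $\Hom(P,E/P)$ is
$$
 \nn_P\ :=\ \{\xi\in\End(E)\mid \xi(E)\subset P\subset\ker\xi\}.
$$
This is the annihilator of the Lie algebra $\pp_P$ of the stabilizer of $P$.

\begin{prop}\label{prop:fold}
Let $n\geq3$. The set $R_{h,k}$ of those $g\in G_{h,k}$ for which $(h,k)$ is not
transverse has pure codimension one. Suppose that $k$ is squarefree and $g$ is a
general point of a component of $R_{h,k}$. Then $(h,k)$ is an isolated solution
of multiplicity two, and the hyperplane $T_gR_{h,k}\subset\pp_P$ contains
$\nn_P$ but does not contain $\Hom(E,P)$.
\end{prop}

\begin{proof}
Let $\alpha\in GL_2$ and $\beta\in GL_{n-1}$ represent the maps $P_h\to P_k$ and
$E/P_h\to E/P_k$ induced by $g$. In a general affine coordinate,
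$E/P=\CC[t]/(h)$, and $T\subset (E/P)^2$ is the graph of the operator $S$ of
multiplication by $t$. Likewise $T'$ is the graph of $\beta^{-1}S'\beta$, where
$S'$ is a cyclic matrix whose characteristic polynomial $k_\alpha$ is the
transform of $k$ by $\alpha$. Hence $R_{h,k}$ has the equation
$$
 F\ :=\ \det(\beta S-S'\beta)\ =\ 0,
$$
and it is stable under $1+\nn_P$.

The linear map $\beta\mapsto\beta S-S'\beta$ has corank $\deg\gcd(h,k_\alpha)$.
For general $\alpha$ it is bijective, so $F$ is a nonzero irreducible polynomial
in $\beta$. If $k$ is squarefree, the corank is at most one outside a set of
$\alpha$ of codimension two. A hyperplane in the space of matrices of size
$n-1\geq2$ contains an invertible matrix, so every component of $R_{h,k}$
dominates the space of $\alpha$. At a general point, therefore, $F$ is reduced
and $T\cap T'$ is spanned by a general vector $v$ of $T$. Such a map
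$v\colon P\to E/P$ is injective. Let $\xi\in\nn_P$ span $(T+T')^\perp$.

For any fixed $\beta$ we can make $F\neq0$ by choosing $\alpha$ so that $S'$ is a
large multiple of an invertible matrix. Thus no component of $R_{h,k}$ is stable
under changes of $\alpha$, which means that
$\Hom(E,P)\not\subset T_gR_{h,k}$. Up to a nonzero constant, the derivative of $F$
along $\eta\in\Hom(E,P)$ is $\tr(\xi v\,\eta|_P)$. So $\xi v\neq0$, and hence
$v\xi v\neq0$.

For $\gamma\in\nn_P$, the element $1+\gamma$ acts on the affine chart centered at
$P$ by $m\mapsto m-m\gamma m+\cdots$. Applying it to $g^{-1}X$ changes the
$\xi$-component of the second fundamental form on $v$ by a nonzero multiple of
$\tr(v\xi v\gamma)$. For general $g$, the $\xi$-components for $X$ and $g^{-1}X$
therefore differ, and the multiplicity is two.
\end{proof}

Call a solution \emph{special} if it is not transverse or if $h$ or $k$ has a
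multiple root.

\begin{prop}\label{prop:walls}
Let $Y\subset G$ be an irreducible subvariety of codimension $c\leq2$, and let
$g$ be a general point of $Y$.
\begin{enumerate}
\item[(i)] If $c=1$, at most one solution for $g$ is not transverse.
\item[(ii)] If $n\geq4$, at most $c$ solutions are special. If some solution is
 special, then the pencils of any two distinct solutions meet only in $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a multiple root $z$ of $h$, let $T^z\subset T$ be the hyperplane $q(z)=0$.
Define $T'^{\,w}\subset T'$ similarly for a multiple root $w$ of $k$. A
\emph{witness} of a solution is a nonzero $\xi\in\nn_P$ that annihilates one of
$$
 T+T',\qquad T^z+T',\qquad T+T'^{\,w}.
$$
Every special solution has a witness. Divide $\pi^{-1}(Y)$ into smooth strata on
which the root multiplicities of $h$ and $k$ are constant. By generic
smoothness, at each solution for $g$, every $\eta\in T_gY$ lifts to a tangent
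vector of the stratum. The image of $\eta$ in $\Hom(P,E/P)$ then lies in each of
the displayed spaces. Thus \emph{every witness is conormal to $Y$}.

We next describe the witnesses of rank one. Write $\xi=h\ell\otimes\lambda$ with
$\lambda\in(E/P)^*$. It annihilates $T$ exactly when $\lambda$ kills
$\ell E_{n-1}$. Up to scalars, this means that
\begin{equation}\label{eq:rankone}
 \xi\ =\ h\ell_z\otimes\ev_z\qquad\text{for a root $z$ of $h$.}
\end{equation}
So any nonzero $\xi\in T^\perp$ determines $h$: through its image if it has rank
two, and through~\eqref{eq:rankone} if it has rank one. This proves (i), as the
conormal space is then a line.

Suppose instead that $h\ell\otimes\lambda$ annihilates $T^z$. Then $\lambda$
kills $\ell\ell_zE_{n-2}+hE_1$. Either $\ell\ell_z$ divides $h$, which leaves
finitely many $\ell$ and a projective line of $\lambda$, or else $\lambda=\ev_z$.
These $\xi$ form a one-dimensional family up to scalars. The stabilizer of $P$ is
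transitive on the $(n-1)$-dimensional variety of rank one elements of
$\PP(\nn_P)$, and a multiple root is one condition on $(h,k)$. Hence the points
of $I$ with a witness of rank one have codimension at least $n-1$. From now on
$n\geq4$, so all witnesses for $g$ have rank two.

Two distinct pencils in $X$ meet nontrivially only if they span $qE_2$ for some
$q\in E_{n-2}$. If this happens for two solutions, then $g$ lies in
$$
 M\ :=\ \{g\mid g(qE_2)=q'E_2\text{ for some }q,q'\in\PP(E_{n-2})\}.
$$
This is an irreducible subvariety of codimension at least
$3(n-2)-2(n-2)=n-2$. So if $g\in M$, then $n=4$ and $Y=M$. We claim that in this
case no solution is special.

Put $U:=qE_2$. As $T_gM$ contains the Lie algebra of the stabilizer of $U$, a
witness $\xi$ kills $U$ and has image $P_h\subset U$. Thus $q$ divides $h$ and
$q'$ divides $k$. The solutions of this kind are the four intersection points of
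two conics in $\PP(U^*)$, and they depend only on $q,q'$, and $g|_U$. As these
data are general, $h$ and $k$ are squarefree, so $\xi$ annihilates $T+T'$. Now
$T^\perp$ is spanned by the elements~\eqref{eq:rankone}, and since $\xi$ kills
$U$, only the roots $z_1,z_2$ of $q$ occur in $\xi$. The isomorphism
$\xi\colon E/U\to P$ therefore sends $\ker\ev_{z_1}$ and $\ker\ev_{z_2}$ to the
lines spanned by $h\ell_{z_2}$ and $h\ell_{z_1}$. The second curve gives two more
such pairs of lines. The four lines in $P$ depend only on $q,q',g|_U$ and the
choice of solution. The four lines in $E/U$ have a general cross ratio, because
the map induced by $g$ on $E/U$ is independent of these data. So $\xi$ cannot
exist, which proves the claim.

We may now assume that the pencils of distinct solutions meet only in $0$.
Witnesses of two distinct solutions are then independent, which settles $c=1$.
Suppose that $c=2$ and that three solutions are special. After scaling, their
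witnesses satisfy $\xi_1+\xi_2+\xi_3=0$. Their pencils span a space of
dimension 4. The $\xi_i$ have the same kernel, of dimension $n-1$, and it
contains all three pencils. Hence $n\geq5$.

Triples of pairwise independent pencils spanning a 4-dimensional space form one
$G$-orbit, of dimension $4n$. If $P_{h_1},P_{h_2},P_{h_3}$ is such a triple and
$H$ is the span of the $h_i$, then $\dim HE_1=4$. So either $\dim H=2$, or
$\dim HE_1=\dim H+1$, which forces $H=qE_2$ with $q\in E_{n-3}$. These triples
form families of dimensions $2n-1$ and $n+3$. The same holds for the $k_i$. Unless
both triples are of the first kind, $g$ lies in a set of codimension at least
$4n-(2n-1)-(n+3)=n-2\geq3$. If both are of the first kind, then every $h\in H$
gives a solution, since three skew lines in $\PP^3$ lie in a unique regulus. The
triple then moves in three parameters with $g$ fixed, so the codimension is at
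least $4n-2(2n-1)+3=5$. Both cases contradict $c=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $\Theta\subset I(\RR)$ be the set where all roots of $h$ and $k$ are real and
simple, except for one real double root of $h$. It is a smooth hypersurface in
$I(\RR)$. At a point $(h,k,g)\in\Theta$ we call $(h,k)$ the \emph{marked}
solution, and we write $\tau$ for the number of totally real solutions for $g$.
The marked solution is not among them. The point is \emph{regular} if the marked
solution is transverse and no other is special. For $n\geq4$, all points of
$\Theta$ outside a proper algebraic subset are regular, by
Propositions~\ref{prop:fold} and~\ref{prop:walls}.

We deduce Theorem~\ref{thm:main} from two further statements. The first supplies
the ends of our paths, and the second controls what happens between them.

\begin{thm}\label{thm:ends}\mbox{}
\begin{enumerate}
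\item[(a)] Each component of $G(\RR)$ contains a point with $\delta$ transverse
 solutions, all totally real.
\item[(b)] Some $g\in G(\RR)$ has $\delta$ transverse solutions, at most one of
 them real.
\item[(c)] If $n\geq4$, then $\Theta$ has a regular point with $\tau=\delta-1$.
\item[(d)] If $n\geq4$, then each component of $\Theta$ has a regular point with
 $\tau\leq1$. Also, a nonempty open subset of $G(\RR)$ has no totally real
 solutions.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:jump}
Let $n\geq4$. Any two regular points in one component of $\Theta$ are joined by a
path in $\Theta$ with finitely many nonregular points, across each of which
$\tau$ changes by at most two.
\end{thm}

We use a standard fact. Over a general point of a divisor, a finite map of smooth
varieties of equal dimension has the local form $(x,y)\mapsto(x^e,y)$. If the map
is real, then near such a real point each fibre has at most two real points, and
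their number changes by $0$ or $2$ across the divisor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:ends}(a). For (ii), the congruence holds because
nonreal solutions come in pairs. Join the point of Theorem~\ref{thm:ends}(b) to a
point as in (a) by a general path in $G(\RR)$. It meets the branch locus of $\pi$
only at general points of divisors. By Proposition~\ref{prop:walls}(i), the number
of real solutions changes there by $0$ or $2$. So it takes every value of the
correct parity.

For (iii), consider a regular point of $\Theta$. There $\pi$ is a local
diffeomorphism. The double root splits into two real roots on one side of
$\Theta$ and into a conjugate pair on the other, while the other solutions keep
their types. Thus both $\tau$ and $\tau+1$ occur for pairs with $\delta$ solutions.
By Theorems~\ref{thm:ends} and~\ref{thm:jump}, the values of $\tau$ at regular
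points run from at most $1$ to $\delta-1$ in steps of at most two. This gives
$1,\dots,\delta$, and Theorem~\ref{thm:ends}(d) gives $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
A general path meets the nonregular locus only at general points of irreducible
divisors $D$ in the complexification of $\Theta$. Let $P$ be the pencil of the
marked solution at such a point, and let $Y$ be the closure of $\pi(D)$.

Suppose that the marked solution is transverse. Then $Y$ has codimension two, so
by Proposition~\ref{prop:walls} there is at most one other special solution. Only
solutions near that one can change $\tau$. Its pencil $P_1$ satisfies
$P\cap P_1=0$. Locally $\pi$ embeds $\Theta$ as a hypersurface whose conormal
lies in $\nn_P$, while the annihilator of the image of $d\pi$ at the second
solution lies in $\nn_{P_1}$. As $\nn_P\cap\nn_{P_1}=0$, the preimage of this
hypersurface is smooth at the second solution. The standard fact applies, so
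$\tau$ changes by at most two.

Suppose that the marked solution is not transverse. Then $g$ is a general point
of a component of $R_{h,k}$. By Proposition~\ref{prop:fold} the marked solution
has multiplicity two, so $Y$ again has codimension two. Assume that another
solution is special, with pencil $P_1$ and witness $\xi_1$. Then $P\cap P_1=0$,
and $\xi_1$ annihilates $T_gY\supset T_gR_{h,k}\supset\nn_P$. Hence
$\xi_1(P)\subset P\cap P_1=0$, so $\xi_1$ also annihilates $\Hom(E,P)$. By
Proposition~\ref{prop:fold} it annihilates all of $\pp_P$. Thus
$\xi_1\in\nn_P\cap\nn_{P_1}=0$, a contradiction. So only the one solution that
merges with the marked solution can change type, and $\tau$ changes by at most
one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
For a basis $x=(x_0,\dots,x_n)$ of $E$ and $\epsilon\neq0$, let $C(x,\epsilon)$ be
the rational normal curve with coordinates $x_i=\epsilon^{i(i+1)/2}t^i$. Fix
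$1\leq j\leq n$ and $u\in\CC^n$ with $u_j=1$. The forms
\begin{align*}
 h\ &=\ \sum_{i\leq j}u_ix_{i-1}+\sum_{i>j}\epsilon^{i-j}u_ix_{i-1},\\
 \epsilon^jt\,h\ &=\ \sum_{i<j}\epsilon^{j-i}u_ix_i+\sum_{i\geq j}u_ix_i
\end{align*}
span the pencil of a secant plane of $C(x,\epsilon)$. Put
$A_j:=\langle x_0,\dots,x_{j-1}\rangle$ and $B_j:=\langle x_j,\dots,x_n\rangle$.
At $\epsilon=0$ the right-hand sides make $u$ a system of coordinates on an open
subset $X_j(x)$ of $\PP(A_j)\times\PP(B_j)\subset\mathrm{Gr}(2,E)$. This subset is
where the two generators have nonzero coefficients of $x_{j-1}$ and $x_j$,
respectively. The sets $X_1(x),\dots,X_n(x)$ are disjoint.

Let $y$ be a second basis, with subspaces $A'_l$ and $B'_l$, and put
$$
 d_{jl}\ :=\ \min(j,\ n+1-j,\ l,\ n+1-l).
$$
Since $d_{jl}>i$ for exactly $(n-2i)^2$ pairs when $2i<n$, we have
$\sum d_{jl}=\delta$. Call $(x,y)$ \emph{nondegenerate} if each
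$X_j(x)\cap X_l(y)$ has $d_{jl}$ transverse points. By the implicit function
theorem, these \emph{limit solutions} deform to $\delta$ transverse solutions for
$C(x,\epsilon)$ and $C(y,\epsilon)$ when $\epsilon$ is small, and there are no
others.

The coefficient of $t^{i-1}$ in $h$ is $c_i=u_i\epsilon^{e_i}$, where
$e_i=\binom i2+\max(i-j,0)$. The second difference $e_{i-1}-2e_i+e_{i+1}$ is $1$
for $i\neq j$ and $2$ for $i=j$. If all $u_i$ have nonzero limits, the roots of
$h$ are asymptotic to the numbers $-c_i/c_{i+1}$, and so have distinct absolute
values. Consequently, for real bases and small real $\epsilon$ of either sign, a
real limit solution whose coordinates in both charts are all nonzero deforms to a
totally real solution.

(a) Give $E(\RR)$ an inner product, and let $x$ and $y$ be general orthonormal
bases. Let $p_j$ and $p'_l$ be the orthogonal projections onto $A_j$ and $A'_l$.
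Their kernels are $B_j$ and $B'_l$. By the theory of principal angles~\cite{Jo},
$E(\RR)$ is an orthogonal sum of $d_{jl}$ planes and some lines, all stable under
both projections. In each plane the projections have rank one, and the angles
between their images are distinct numbers in $(0,\pi/2)$.

Each of these planes $P$ lies in $\PP(A_j)\times\PP(B_j)$ and in
$\PP(A'_l)\times\PP(B'_l)$. A common tangent vector is a map $P\to E/P$ commuting
with both projections. It is zero, because over $\CC$ the plane $P$ is a simple
module for the two projections and is isomorphic to no other summand. Rotating the
bases within $A_j,B_j,A'_l,B'_l$ does not move these planes, so for general bases
all their coordinates are nonzero. We obtain $\delta$ totally real solutions.
Replacing $y_0$ by $-y_0$ changes the sign of $\det g$.

(b) Take complex bases with $\overline{x_i}=x_{n-i}$ and
$\overline{y_i}=y_{n-i}$, and take $\epsilon>0$. After rescaling $t$, the curve
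$C(x,\epsilon)$ has coordinates $x_i=\epsilon^{i(i-n)/2}t^i$. It is real, with
real locus $|t|=1$. Such pairs of bases are Zariski dense, so a general one is
nondegenerate. Conjugation exchanges $X_j(x)$ and $X_{n+1-j}(x)$. Hence a real
limit solution has $j=l=(n+1)/2$, and there is none if $n$ is even.

If $n$ is odd, then $A_j$ and $A'_l$ are the $\sqrt{-1}$-eigenspaces of complex
structures $J$ and $J'$ on $E(\RR)$, which we may choose freely. A real limit
solution is a real plane stable under both. On it $JJ'$ has determinant one, so
its eigenvalues there are real or of absolute value one. Write $E(\RR)$ as a sum
of copies of $\CC^2$ and at most one copy of $\RR^2$. On each $\CC^2$, let $J$ and
$J'$ be traceless elements of $SL_2(\CC)$ with $\tr JJ'\notin\RR$. Then at most
two eigenvalues of $JJ'$ are real or of absolute value one, and this persists
under perturbation. So at most one limit solution is real, and the same is true of
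the solutions for small $\epsilon$.

(c) Start with the bases of (a). The properties found there, that all limit
solutions are real and transverse with nonzero coordinates, persist under small
real perturbations. Let $x(s)$ be obtained by replacing $x_n$ with
$x_n+sx_{n-1}$. This changes only the subspace $B_n$. The limit solution with
indices $(n,l)$ is spanned by $x_n+sx_{n-1}$ and its image under $p'_l$. So all
limit solutions remain real, and for all but finitely many $s$ they remain
transverse with nonzero coordinates.

The pair $(x(s),y)$ is nondegenerate outside a finite set $\Sigma$ of values of
$s$. Failure can occur only for $j\in\{n-1,n\}$, and $\Sigma$ does not change when
$x_0$ is perturbed slightly within $A_{n-1}$. The limit solution with indices
$(1,2)$ is $\langle x_0,p'_2x_0\rangle$. Write
$p'_2x_0\equiv ax_{n-1}+bx_n$ modulo $A_{n-1}$. Its coordinate $u_{n-1}$ for the
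basis $x(s)$ is a nonzero multiple of $a-sb$, and its other coordinates are
constant. The map $A_{n-1}\to E/A_{n-1}$ induced by $p'_2$ has rank two, as we see
from the two principal planes of $A_{n-1}$ and $A'_2$. So we may perturb $x_0$ to
make $s_0:=a/b\notin\Sigma$.

Take a short closed interval around $s_0$ that avoids $\Sigma$ and has general
endpoints. For small $\epsilon$, there are $\delta$ real transverse solutions
throughout the interval, and all are totally real at its endpoints. For the chosen
solution $c_{n-1}$ changes sign, so it vanishes somewhere. As $e_{n-2}+e_n$ is
odd, we can choose the sign of $\epsilon$ so that $c_{n-2}c_n>0$. Then Newton's
inequality $c_{n-1}^2\geq c_{n-2}c_n$ fails at that point, and $h$ has nonreal
roots.

Perturb this path in $G(\RR)$ to a general one, keeping all solutions transverse,
and follow it until a solution first becomes special. By
Proposition~\ref{prop:walls}(ii), the other $\delta-1$ are still totally real. The
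special one has only real roots and just one double root, as further degeneration
has codimension two. Exchanging the curves if necessary, we have a regular point of
$\Theta$ with $\tau=\delta-1$.

(d) Fix $(h,k,g)\in\Theta$, and choose real coordinates so that $h$ and $k$ have
degree exactly $n-1$ in $t$. The space $K:=(1+t^2)E_{n-2}$ contains no nonzero
form with only real roots. It is therefore a complement to both $P_h$ and $P_k$.
Put $a:=\lfloor (n-1)/2\rfloor$ and $b:=n-1-a$, and let
$$
 W_-:=(1+t^2)\langle1,t^2,\dots,t^{2a-2}\rangle,\qquad
 W'_+:=(1+t^2)\langle1,t^2,\dots,t^{2b-2}\rangle .
$$
Choose real complements, so that $K=W_-\oplus W_+=W'_-\oplus W'_+$. Modulo $h$,
the space $W_-+tW_-$ has dimension $2a$. Modulo $k$, the space $W'_++tW'_+$ has
dimension $n-1$. It follows that the linear conditions $P_q\subset P_h\oplus W_-$
on $q$ define the reduced point $h$. The conditions $P_q\subset P_k\oplus W'_+$
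define the reduced point $k$ if $n$ is odd, and a line through $k$ if $n$ is even.

Take general real isomorphisms $\alpha\colon P_h\to P_k$ and
$g_\pm\colon W_\pm\to W'_\pm$, and set
$$
 g_\epsilon\ :=\ \epsilon g_-\oplus\alpha\oplus\epsilon^{-1}g_+
 \qquad(\epsilon>0).
$$
By choosing the signs of their determinants, we put $g_\epsilon$ in the same
component of $G_{h,k}(\RR)$ as $g$.

Consider solutions for $g_\epsilon$ in which both forms have only real roots. Pass
to a sequence $\epsilon\to0$ along which their pencils tend to $P$ and the images
of these pencils tend to $P'$. All real members of $P$ and $P'$ have only real
roots, so $P\cap K=P'\cap K=0$. A vector of $P$ with a nonzero $W_+$-component
would give a nonzero vector of $P'\cap W'_+$. Hence $P\subset P_h\oplus W_-$, and
so $P=P_h$. In the same way $P'\subset P_k\oplus W'_+$.

In the chart $\Hom(P_h,W_-)\oplus\Hom(P_h,W_+)$, parameterize $X$ near $P_h$ as
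$(m_-(\zeta),m_+(\zeta))$ with $\zeta\in\CC^{n-1}$ near $0$. The differential of
$m_+$ is injective. Put $\zeta=\epsilon\zeta'$. The image under $g_\epsilon$
converges locally uniformly to $(0,L\zeta')$, where $L$ is a linear injection into
$\Hom(P_k,W'_+)$. Since $P'$ lies in the chart, $\zeta'$ stays bounded for our
solutions.

We claim that $(0,L\zeta')\in X$ has at most two solutions, counted with
multiplicity. If $n$ is odd, the only solution is $\zeta'=0$, and it is simple. If
$n$ is even, the image of $L$ is a hyperplane $\phi=0$, and any solution lies on
the line $s_0k+s_1k_1$ found above. Write $k_1\ell=kA(\ell)+w(\ell)$ with
$A\in\End(E_1)$ and $0\neq w\in\Hom(E_1,W'_+)$. The chart coordinate along the
line is $s_1w(s_0+s_1A)^{-1}$. After clearing the determinant, $\phi=0$ becomes a
binary quadratic equation in which $s_0s_1$ has coefficient $\phi(w)$. This is
nonzero for general $\alpha$ and $g_+$, which proves the claim.

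By conservation of number, for small $\epsilon$ the solutions for $g_\epsilon$
with only real roots are isolated and have total multiplicity at most two. One of
them is $(h,k)$. Having only real roots is a closed condition, so nearby regular
points of $\Theta$ have $\tau\leq1$.

Finally, choose real subspaces $W_-,W'_+\subset K$ whose dimensions add up to
$n+1$, and complements $W_+,W'_-$ to them in $E$. Take
$g_\epsilon=\epsilon g_-\oplus\epsilon^{-1}g_+$. The argument above shows that a
limit of solutions with only real roots would have $P\subset W_-$, which is
impossible. So for small $\epsilon$ there are none, and the same holds near
$g_\epsilon$.
\end{proof}

\section{Further Remarks}
The proof of Theorem~\ref{thm:ends}(a) gives a recipe for pairs with $\delta$
totally real common secant planes. Take the curve $x_i=\epsilon^{i(i+1)/2}t^i$ and
its image under a general orthogonal matrix, and then let $\epsilon$ be small. The
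limiting planes come from the singular value decompositions of the $n^2$ upper left
submatrices of that matrix with at most $n$ rows and columns.

The results of Section~2 also determine the Galois group of the problem, in the
sense of Harris~\cite{Ha}.

\begin{cor}
For $n\geq3$, the monodromy group of the common secant planes is the full
symmetric group $S_\delta$.
\end{cor}

\begin{proof}
Restrict $\pi$ to $SL(E)$. The incidence variety is still irreducible, so the
group is transitive. As $SL(E)$ is simply connected, the group is generated by
loops around components of the branch divisor. These act as transpositions, by
Propositions~\ref{prop:fold} and~\ref{prop:walls}(i). A transitive group generated
by transpositions is the symmetric group.
\end{proof}

Theorem~\ref{thm:main} treats the number of real planes and the number of totally
real planes separately. Which pairs of these numbers occur together remains open.
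Our configurations with few totally real planes give no control over the number of
real ones. In particular, we do not know for which $n$ all $\delta$ planes can be
real while none is totally real.

\end{document}
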